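\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qd}{\breve{q}}

\title{Computing the Independence Polynomial:\\
a Short Proof in Shearer's Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the approximation of the multivariate independence polynomial
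$Z_G(\vec z)$ at complex arguments. Harvey, Srivastava and Vondr\'ak proved
that if $Z_G$ has no root in the polydisc with radii $(1+\alpha)\abs{z_v}$,
then Weitz's algorithm finds a $(1+\epsilon)$-approximation to $Z_G(\vec z)$ in
time $(\frac{n}{\epsilon\alpha})^{O(\log(d)/\sqrt\alpha)}$ on $n$-vertex graphs
of degree at most $d$.

We give a short, self-contained proof of their theorem. The error at each node
of the recursion is measured against the difference of that node's values at
two real points, and the square root comes from the inequality
$\alpha+W^2/2\ge\sqrt{2\alpha}\,W$. The analysis uses no derivatives and no
case distinction on the size of the parameters. It also yields a better decay
factor, $1+\sqrt{2\alpha}$ per level, in which the constant $\sqrt2$ is optimal.
\end{abstract}

\section{Introduction}

Give each vertex $v$ of a finite graph $G=(V,E)$ a complex \emph{activity}
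$z_v$. The \emph{independence polynomial} of $G$, known in statistical physics
as the partition function of the hard core model, is
\[
  Z_G(\vec z)=\sum_{I\subseteq V\text{ independent}}\ \prod_{v\in I}z_v .
\]
Its root-free polydiscs around the origin matter for two reasons. In physics,
they are regions in which $\log Z_G$ is analytic. In combinatorics, their radii
are exactly the probability vectors for which the conclusion of the Lov\'asz
Local Lemma is guaranteed by the dependency graph $G$
alone~\cite{Shearer,ScottSokal}.

Harvey, Srivastava and Vondr\'ak~\cite{HSV} showed that $Z_G$ can be
approximated inside every such polydisc, in time sub-exponential in the inverse
distance to its boundary. Their algorithm takes two lines to state, but its
analysis is delicate. The purpose of this paper is to replace that analysis by
two short inductions.

\subsection{Our results}

With absolute values and inequalities of vectors read coordinate by coordinate,
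the \emph{Shearer region} of $G$ is
\[
  \cS_G:=\bigl\{\vec s\in[0,1]^V:\ Z_G(\vec y)\neq0
  \text{ for all }\vec y\in\bC^V\text{ with }\abs{\vec y}\le\vec s\bigr\}.
\]
We give a new proof of the main theorem of~\cite{HSV}.

\begin{theorem}[\textbf{FPTAS for $Z_G$} {\cite[Theorem 1.1]{HSV}}]
\label{thm:main}
There is a deterministic algorithm with the following guarantee. Given a graph
$G$ with $n$ vertices and degrees at most $d$, numbers
$\alpha,\epsilon\in(0,1]$, and $\vec z\in\bC^V$ with
$(1+\alpha)\abs{\vec z}\in\cS_G$, it returns $\widehat Z$ satisfying
$\abs{\widehat Z-Z_G(\vec z)}\le\epsilon\abs{Z_G(\vec z)}$ in time
$\bigl(\frac{n}{\epsilon\alpha}\bigr)^{O(\log(d)/\sqrt\alpha)}$.
\end{theorem}

The number $\alpha$ is called the \emph{slack}. We assume $n,d\ge2$, since
otherwise $G$ consists of isolated vertices and edges and $Z_G$ is an explicit
product. Time is counted in arithmetic operations; see Remark~\ref{rem:cost}
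for bit complexity.

\paragraph{Remark: The decay rate.}
Our error bound shrinks by a factor $1+\sqrt{2\alpha}$ with each level of
recursion (Theorem~\ref{thm:decay}). At the same slack, the factor proved
in~\cite{HSV} is $1+\sqrt{\alpha/8}+O(\alpha)$. Appendix~\ref{app:optimal},
which is not needed for Theorem~\ref{thm:main}, shows that $\sqrt2$ cannot be
replaced by a larger constant.

\paragraph{Remark: Connective constant and applications.}
The error bound does not involve the degrees, so the extension to graphs of
bounded connective constant comes for free (Remark~\ref{rem:cost}). The
membership test for $\cS_G$ and the algorithmic Local Lemma of~\cite{HSV} call
Theorem~\ref{thm:main} as a subroutine, and can be based on the present proof
without change.

\subsection{Related work}

For a uniform positive activity, Weitz~\cite{Weitz} gave an FPTAS below the
uniqueness threshold of the regular tree, and approximation is hard above
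it~\cite{Sly,SlySun}. On the negative axis, the corresponding hardness result
beyond Shearer's threshold is due to Galanis, Goldberg and
\v{S}tefankovi\v{c}~\cite{GGS}. The tree recursion at complex activities, and
its domination by the recursion at negative activities, go back to Scott and
Sokal~\cite{ScottSokal}.

A second route from root-freeness to algorithms is to truncate the Taylor
series of $\log Z_G$, following Barvinok~\cite{Barvinok} and Patel and
Regts~\cite{PatelRegts}. Bencs and Regts~\cite{BencsRegts} recently simplified
the computation of the coefficients by using Weitz's recursion. In a disc with
slack $\alpha$, the series is only guaranteed to converge at rate
$(1+\alpha)^{-1}$ per term, so this route puts $1/\alpha$ in the exponent where
Theorem~\ref{thm:main} has $1/\sqrt\alpha$. Yin and Zhang~\cite{YinZhang} have
removed the degree from the exponent for positive activities at fixed slack.
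We know of no earlier proof of Theorem~\ref{thm:main} other than the original.

Much of our setup is taken from~\cite{HSV}: the algorithm, the notation, the
error propagation inequality~\eqref{eq:propagate}, and the idea of looking at
an activity vector together with its multiple by $1+\alpha$. Bounding a
linearized recursion by means of a test vector is the classical
Collatz--Wielandt method, and differences of points are a familiar source of
test vectors for monotone convex systems (see, e.g.,~\cite{EKL}). Our
contribution is Lemma~\ref{lem:gap}, together with the observation that nothing
more is required.

\subsection{Techniques}

The algorithm writes $Z_G$ as a product of $n$ ratios and estimates each of
them by a truncated recursion. The truncation error may grow from one level to
the next, so it must be measured on a scale that varies from node to node.

In~\cite[Section 3]{HSV} the scale is built from the derivative of a ratio
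along a ray. That proof derives a recurrence for the derivative, shows that
ratios are convex along rays, and deduces several bounds relating derivatives
to ratios. The derivative alone gives a decay factor of only
$1+\Theta(\alpha)$. To reach $1+\Theta(\sqrt\alpha)$, the scale is taken to be
the geometric mean of the derivatives at two points, and the induction proceeds
by Cauchy--Schwarz and two cases.

Our scale is the \emph{gap} between the values of a ratio at two real points.
Unlike a derivative, a finite difference retains the second-order term of the
recursion, and this term supplies the square root. All the steps just listed
are thereby replaced by the single computation~\eqref{eq:key}. The gap also
bounds the relative error directly, so that no separate estimate is needed at
the root.

\section{Overview of the correlation decay method}
\label{sec:overview}

This section sets up the standard recursion. Its three elementary statements
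are proved in Appendix~\ref{app:proofs}. Fix $G,\alpha,\vec z$ as in
Theorem~\ref{thm:main} and an ordering $v_1,\dots,v_n$ of $V$, and put
\[
  \vec p:=-\vec z,\qquad
  D:=\{\vec x\in\bC^V:\ \abs{\vec x}\le(1+\alpha)\abs{\vec p}\}.
\]
Write $\Gamma(u)$ for the set of neighbors of $u$, and
$\Gamma^+(u):=\Gamma(u)\cup\{u\}$.

\paragraph{Partition functions and occupation ratios.}
For $S\subseteq V$, let
\[
  \qd_S(\vec x):=\sum_{I\subseteq S\text{ independent}}\ \prod_{v\in I}(-x_v).
\]
This is the value of $Z_G$ at the point obtained from $-\vec x$ by setting the
coordinates outside $S$ to zero. Hence, by hypothesis, \emph{no $\qd_S$
vanishes on $D$}. A \emph{node} is a pair $(S,u)$ with $u\in S\subseteq V$, and
its \emph{occupation ratio} at $\vec x\in D$ is
\[
  r_{S,u}(\vec x):=
  \frac{x_u\,\qd_{S\setminus\Gamma^+(u)}(\vec x)}{\qd_{S\setminus\{u\}}(\vec x)} .
\]

\begin{claim}\label{clm:product}
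On $D$ we have $1-r_{S,u}=\qd_S/\qd_{S\setminus\{u\}}\ne0$. Consequently, with
$S_i:=\{v_i,\dots,v_n\}$,
\begin{equation}\label{eq:product}
  Z_G(\vec z)=\prod_{i=1}^n\bigl(1-r_{S_i,v_i}(\vec p)\bigr).
\end{equation}
\end{claim}

\paragraph{Recurrences for the occupation ratios.}
Let $u_1,\dots,u_k$ be the neighbors of $u$ in $S$, listed in order. The
\emph{children} of $\nu=(S,u)$ are the $k$ nodes
$(S\setminus\{u,u_1,\dots,u_{i-1}\},\,u_i)$ for $1\le i\le k$. We denote the
set of children by $\cC(\nu)$.

\begin{lemma}[\textbf{Tree recurrence}]\label{lem:recurrence}
For every node $\nu=(S,u)$ and every $\vec x\in D$,
\begin{equation}\label{eq:recurrence}
  r_\nu(\vec x)=x_u\prod_{c\in\cC(\nu)}\frac1{1-r_c(\vec x)} .
\end{equation}
\end{lemma}

\paragraph{The Shearer region.}
Besides the non-vanishing of the $\qd_S$, we need one consequence of the
hypothesis.

\begin{lemma}[\textbf{Ratios at real points}]\label{lem:real}
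If $\vec x\in D$ is real and non-negative, then $0\le r_\nu(\vec x)<1$ for
every node $\nu$.
\end{lemma}

\paragraph{The correlation decay algorithm.}
Given a depth $\ell$, run the recurrence for $\ell$ levels and substitute the
results into~\eqref{eq:product}. That is, for $\nu=(S,u)$ set
\begin{equation}\label{eq:algorithm}
  R^0_\nu:=0,\qquad
  R^\ell_\nu:=p_u\prod_{c\in\cC(\nu)}\frac1{1-R^{\ell-1}_c}\quad(\ell\ge1),
  \qquad\text{and output}\quad
  \widehat Z:=\prod_{i=1}^n\bigl(1-R^\ell_{S_i,v_i}\bigr).
\end{equation}

\section{The analysis}
\label{sec:analysis}

We follow each node $\nu$ at three points of $D$, namely the input and two real
points:
\[
  r_\nu:=r_\nu(\vec p),\qquad
  a_\nu:=r_\nu(\abs{\vec p}),\qquad
  b_\nu:=r_\nu\bigl((1+\alpha)\abs{\vec p}\bigr).
\]
By Lemma~\ref{lem:real}, $a_\nu,b_\nu\in[0,1)$. Put $\kappa:=1+\sqrt{2\alpha}$.
Sums and products indexed by $c$ range over $\cC(\nu)$. Both inductions below
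are on $\abs S$, where $\nu=(S,u)$. A child has a smaller set than its parent,
and a childless node is covered by the same argument with empty sums and
products.

\subsection{The gap}

\paragraph{Intuition.}
Errors $e_c$ at the children of $\nu$ will cause an error of at most
$a_\nu\sum_c e_c/(1-a_c)$ at $\nu$. We therefore want a quantity that this
linear map shrinks. The gap $b_\nu-a_\nu$ exceeds the image of the children's
gaps for two reasons: the activity of $u$ has increased, and the recurrence is
curved. The first effect suffices when the children's gaps are small, and the
second when they are large.

\begin{lemma}[\textbf{Gap inequalities}]\label{lem:gap}
Every node $\nu$ satisfies
\[
  \text{(i)}\quad b_\nu-a_\nu\ \ge\ \alpha\,a_\nu,
  \qquad\qquad
  \text{(ii)}\quad b_\nu-a_\nu\ \ge\ \kappa\,a_\nu\sum_c\frac{b_c-a_c}{1-a_c}.
\]
\end{lemma}

\begin{proof}
Let $w_c:=(b_c-a_c)/(1-a_c)$ and $W:=\sum_c w_c$. We have $w_c\ge0$ by (i) for
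the children, and $w_c<1$ because $b_c<1$. Since $1-b_c=(1-a_c)(1-w_c)$, the
recurrence~\eqref{eq:recurrence} at the two real points gives
\begin{equation}\label{eq:key}
  b_\nu\ =\ (1+\alpha)\,a_\nu\prod_c\frac1{1-w_c}
  \ \ge\ (1+\alpha)\,a_\nu\,e^{W}
  \ \ge\ a_\nu\Bigl(1+\alpha+W+\frac{W^2}2\Bigr).
\end{equation}
Now (i) follows from $W\ge0$, and (ii) from $\alpha+W^2/2\ge\sqrt{2\alpha}\,W$.
\end{proof}

\subsection{Correlation decay with complex activities}

\begin{theorem}[\textbf{Decay of the error}]\label{thm:decay}
For every node $\nu$ and every $\ell\ge0$, the estimate $R^\ell_\nu$ is well
defined, both $\abs{r_\nu}$ and $\abs{R^\ell_\nu}$ are at most $a_\nu$, and
\[
  \abs{r_\nu-R^\ell_\nu}\ \le\ \frac{b_\nu-a_\nu}{\alpha\,\kappa^\ell}.
\]
\end{theorem}

\begin{proof}
Assume the statement for the children of $\nu$, at all depths. Then the factors
indexed by $c$ in the products for $r_\nu$ and $R^\ell_\nu$ are defined and
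have modulus at most $1/(1-a_c)$. Hence $\abs{r_\nu}$ and $\abs{R^\ell_\nu}$
are at most $\abs{p_u}\prod_c(1-a_c)^{-1}=a_\nu$.

For $\ell=0$ the error is $\abs{r_\nu}\le a_\nu$, and Lemma~\ref{lem:gap}(i)
gives the bound. For $\ell\ge1$, the two factors indexed by $c$ differ by at
most $\abs{r_c-R^{\ell-1}_c}/(1-a_c)^2$. Changing one product into the other,
one factor at a time, we obtain
\begin{equation}\label{eq:propagate}
  \abs{r_\nu-R^\ell_\nu}\ \le\ a_\nu\sum_c\frac{\abs{r_c-R^{\ell-1}_c}}{1-a_c}.
\end{equation}
By the induction hypothesis and then Lemma~\ref{lem:gap}(ii), the right-hand
side is at most
\[
  \frac{a_\nu}{\alpha\,\kappa^{\ell-1}}\sum_c\frac{b_c-a_c}{1-a_c}
  \ \le\ \frac{b_\nu-a_\nu}{\alpha\,\kappa^{\ell}}. \qedhere
\]
\end{proof}

It remains to choose the depth.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run~\eqref{eq:algorithm} with
$\ell:=\bigl\lceil\frac2{\sqrt\alpha}\ln\frac{2n}{\epsilon\alpha}\bigr\rceil$.
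As $\ln\kappa\ge\ln(1+\sqrt\alpha)\ge\sqrt\alpha/2$, we have
$\alpha\kappa^\ell\ge2n/\epsilon$. At every node,
$b_\nu-a_\nu<1-a_\nu\le\abs{1-r_\nu}$. So by Theorem~\ref{thm:decay}, each
factor $1-R^\ell_\nu$ of $\widehat Z$ approximates the factor $1-r_\nu$
of~\eqref{eq:product} with relative error at most $\epsilon/(2n)$. Therefore
\[
  \Bigl|\frac{\widehat Z}{Z_G(\vec z)}-1\Bigr|
  \ \le\ \Bigl(1+\frac{\epsilon}{2n}\Bigr)^n-1
  \ \le\ e^{\epsilon/2}-1\ \le\ \epsilon .
\]
A node has at most $d$ children, so the algorithm makes at most
$2nd^\ell\le2nd\,\bigl(\frac{2n}{\epsilon\alpha}\bigr)^{2\ln(d)/\sqrt\alpha}$
recursive calls, each with overhead polynomial in $n$. The total time is
$\bigl(\frac{n}{\epsilon\alpha}\bigr)^{O(\log(d)/\sqrt\alpha)}$.
\end{proof}

\begin{remark}\label{rem:cost}
The output is the value of an arithmetic formula whose size is linear in the
number of calls. If the $z_v$ have rational real and imaginary parts, it can
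thus be evaluated exactly with a number of bit operations polynomial in that
size and the input length.

The degree was used only to count the calls. Chains of nested calls from a
given node correspond to distinct self-avoiding walks in $G$. Suppose that, for
constants $K$ and $\Delta\ge2$ and all $j\ge K\log n$, each vertex starts at
most $K\Delta^j$ such walks of length at most $j$ (a bounded connective
constant, cf.~\cite{SSSY}). Then the running time is
$\bigl(\frac{n}{\epsilon\alpha}\bigr)^{O_K(\log(\Delta)/\sqrt\alpha)}$,
whatever the maximum degree.
\end{remark}

\section{Conclusions and open questions}

The exponent $1/\sqrt\alpha$ in Theorem~\ref{thm:main} results from balancing
the two terms $\alpha$ and $W^2/2$ in~\eqref{eq:key}. By
Appendix~\ref{app:optimal}, this balance gives the true worst-case decay rate
to leading order. Our argument therefore leaves open the question
of~\cite{HSV} whether time $(\frac{n}{\epsilon\alpha})^{O(\log d)}$ is
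achievable. It would also be interesting to know whether the method
of~\cite{YinZhang} can remove the factor $\log d$ throughout $\cS_G$, for
non-uniform complex activities.

\appendix

\section{Proofs from Section~\ref{sec:overview}}
\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{clm:product}]
Splitting the independent subsets of $S$ according to whether they contain $u$
gives $\qd_S=\qd_{S\setminus\{u\}}-x_u\,\qd_{S\setminus\Gamma^+(u)}$. Divide by
$\qd_{S\setminus\{u\}}$. The product in~\eqref{eq:product} then telescopes to
$\qd_V(\vec p)/\qd_\varnothing(\vec p)=Z_G(\vec z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recurrence}]
Let $T_i:=S\setminus\{u,u_1,\dots,u_{i-1}\}$ for $1\le i\le k+1$. By
Claim~\ref{clm:product}, the $i$th child contributes the factor
$\qd_{T_{i+1}}/\qd_{T_i}$. These factors multiply to
$\qd_{T_{k+1}}/\qd_{T_1}=\qd_{S\setminus\Gamma^+(u)}/\qd_{S\setminus\{u\}}$.
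\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
For each $S$, the real polynomial $t\mapsto\qd_S(t\vec x)$ equals $1$ at $t=0$
and has no root in $[0,1]$, so $\qd_S(\vec x)>0$. Thus $r_\nu(\vec x)\ge0$ by
definition, and $1-r_\nu(\vec x)>0$ by Claim~\ref{clm:product}.
\end{proof}

\section{Optimality of the decay rate}
\label{app:optimal}

Regular trees were used in~\cite{HSV} to show that the order $\sqrt\alpha$ is
best possible. Keeping track of the constant in that example shows that
Theorem~\ref{thm:decay} is sharp to leading order. We use Shearer's
bound~\cite{Shearer,ScottSokal}: if all degrees in $G$ are at most $k+1$, where
$k\ge2$, then $\lambda^*\vec 1\in\cS_G$ for $\lambda^*:=k^k/(k+1)^{k+1}$.

\begin{proposition}
For every $C>\sqrt2$ there are $\alpha\in(0,1]$, $\lambda>0$, and graphs
$G_\ell$ of bounded degree with nodes $\nu_\ell$, such that
$(1+\alpha)\lambda\vec1\in\cS_{G_\ell}$ and, at $\vec p=\lambda\vec1$,
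\[
  \lim_{\ell\to\infty}\abs{r_{\nu_\ell}-R^\ell_{\nu_\ell}}^{1/\ell}
  \ >\ \frac1{1+C\sqrt\alpha}.
\]
\end{proposition}

\begin{proof}
Take $\delta>0$ and $k\ge2$, and set $\theta:=1/(1+\delta)$,
$t:=\theta/(k+\theta)$ and $\lambda:=t(1-t)^k$. The function $s(1-s)^k$
increases strictly from $0$ to $\lambda^*$ on $[0,\frac1{k+1}]$, and
$t<\frac1{k+1}$. Hence $\alpha:=\lambda^*/\lambda-1$ is positive, and $t$ is
the least non-negative fixed point of $f(s):=\lambda(1-s)^{-k}$. Moreover
$f'(t)=kt/(1-t)=\theta$.

Let $G_\ell$ be the complete $k$-ary tree with $\ell+1$ levels, and let
$\nu_\ell$ consist of its vertex set and its root. Shearer's bound gives
$(1+\alpha)\lambda\vec1\in\cS_{G_\ell}$. By \eqref{eq:recurrence}
and~\eqref{eq:algorithm}, $r_{\nu_\ell}=f^{\ell+1}(0)$ and
$R^\ell_{\nu_\ell}=f^\ell(0)$. The iterates $f^\ell(0)$ increase strictly to
$t$, so by the mean value theorem the quotient of consecutive increments tends
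to $\theta$. The limit in the statement is therefore $1/(1+\delta)$. Finally,
\[
  1+\alpha=\frac1\theta\Bigl(1-\frac{1-\theta}{k+1}\Bigr)^{k+1}
  \ \xrightarrow[k\to\infty]{}\ \frac{e^{\theta-1}}{\theta}
  =1+\frac{\delta^2}2+O(\delta^3).
\]
Choosing $\delta$ small and then $k$ large gives $\alpha\le1$ and
$\delta<C\sqrt\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barvinok}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BencsRegts}
F.~Bencs and G.~Regts.
Barvinok's interpolation method meets Weitz's correlation decay approach.
arXiv:2507.03135, 2025.

\bibitem{EKL}
J.~Esparza, S.~Kiefer and M.~Luttenberger.
Computing the least fixed point of positive polynomial systems.
\emph{SIAM J. Comput.} 39, 2010.

\bibitem{GGS}
A.~Galanis, L.~A. Goldberg and D.~\v{S}tefankovi\v{c}.
Inapproximability of the independent set polynomial below the Shearer
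threshold. In \emph{Proc. ICALP}, 2017.

\bibitem{HSV}
N.~J.~A. Harvey, P.~Srivastava and J.~Vondr\'ak.
Computing the independence polynomial: from the tree threshold down to the
roots. In \emph{Proc. SODA}, 2018. arXiv:1608.02282.

\bibitem{PatelRegts}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions
and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{ScottSokal}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz
local lemma. \emph{J. Stat. Phys.} 118, 2005.

\bibitem{Shearer}
J.~B. Shearer.
On a problem of Spencer. \emph{Combinatorica} 5, 1985.

\bibitem{SSSY}
A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin.
Spatial mixing and the connective constant: optimal bounds.
\emph{Probab. Theory Related Fields} 168, 2017.

\bibitem{Sly}
A.~Sly.
Computational transition at the uniqueness threshold.
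In \emph{Proc. FOCS}, 2010.

\bibitem{SlySun}
A.~Sly and N.~Sun.
Counting in two-spin models on $d$-regular graphs.
\emph{Ann. Probab.} 42, 2014.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{Proc. STOC}, 2006.

\bibitem{YinZhang}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
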